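\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=28mm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\CD}{\mathrm{CD}}
\newcommand{\Deg}{\operatorname{Deg}}
\newcommand{\D}{\mathcal D}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}

\title[Curvature and stochastic completeness of graphs]{Bakry--\'Emery curvature and stochastic completeness of graphs: essential self-adjointness, sharp decay rates and a counterexample}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Hua and Lin proved that, on a complete graph with non-degenerate vertex measure, $\CD(K,\infty)$ is equivalent to the gradient estimate for the heat semigroup and implies stochastic completeness. We show that either of their two hypotheses alone suffices. In fact, essential self-adjointness of the Laplacian is enough. The hypotheses cannot both be dropped: there is a stochastically incomplete $4$-regular weighted graph satisfying $\CD(K,N)$ with $K>0$ and $N<\infty$. We also allow the curvature to tend to $-\infty$. The critical rate is logarithmic for $N=\infty$, with an exact integral test, and quadratic for $N<\infty$. Finally, a connected locally finite graph whose combinatorial Laplacian satisfies $\CD(K,\infty)$ with $K>0$ is finite. These results answer questions of Hua--M\"unch and Keller--M\"unch.
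\end{abstract}

\maketitle

\section{Introduction}

Throughout, a \emph{graph} is a connected, locally finite weighted graph $(X,b,m)$, with symmetric edge weights $b\ge0$ and vertex measure $m>0$. Put $q(x,y)=b(x,y)/m(x)$, $\Deg(x)=\sum_yq(x,y)$ and $\nabla_{xy}f=f(y)-f(x)$. For functions $f,g:X\to\R$ let
\[
\Delta f(x)=\sum_yq(x,y)\nabla_{xy}f,\qquad
\Gamma(f,g)(x)=\frac12\sum_yq(x,y)\nabla_{xy}f\,\nabla_{xy}g,
\]
and write $\Gamma(f)=\Gamma(f,f)$ and $\Gamma_2(f)=\frac12\Delta\Gamma(f)-\Gamma(f,\Delta f)$. Let $N\in(0,\infty]$ and let $k$ be a constant or a function on $X$. The condition $\CD(k,N)$ means that
\[
\Gamma_2(f)\ge\tfrac1N(\Delta f)^2+k\,\Gamma(f)\qquad\text{for all }f:X\to\R .
\]
The letter $K$ always denotes a real constant.

Let $C_c$ be the space of finitely supported functions. Let $L$ be the Friedrichs extension of $-\Delta|_{C_c}$ in $\ell^2=\ell^2(X,m)$, let $\D$ be its form domain, and let $P_t=e^{-tL}$. The graph is \emph{stochastically complete} if $P_t1=1$ for all $t$. It is \emph{complete} if there is a nondecreasing sequence $\eta_k\in C_c$ with $\eta_k\to1$ pointwise and $\Gamma(\eta_k)\le1/k$. A metric $d$ is \emph{intrinsic} if $\sum_yq(x,y)d(x,y)^2\le1$ for all $x$.

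\subsection{Previous results}
The equivalence of $\CD(K,\infty)$ with the gradient estimate
\begin{equation}\label{GE}
\Gamma(P_tf)\le e^{-2Kt}P_t\Gamma(f),\qquad f\in C_c,\ t\ge0,
\end{equation}
was known, to our knowledge, in three situations:
\begin{itemize}
\item $\Deg$ is bounded (Lin--Liu \cite{LL});
\item the graph is complete \emph{and} $\inf m>0$ (Hua--Lin \cite{HL}; see Gong--Lin \cite{GL} for finite $N$);
\item the ellipticity condition $b(x,y)\le Cm(x)m(y)$ holds (Keller--M\"unch \cite{KM}, for $f\ge0$).
\end{itemize}
In the second situation Hua and Lin deduced stochastic completeness.

Hua and M\"unch \cite[Introduction]{HM} asked whether the two additional hypotheses of \cite{HL} are needed. They also asked whether the curvature may decay like $-\rho^2$, where $\rho$ is the distance to a base point, as in the theorems of Varopoulos and Hsu for manifolds \cite{V,Hsu}. They settled both questions for half-line graphs with $m\equiv1$. For Ollivier curvature, M\"unch and Wojciechowski \cite{MW} showed that the critical decay is logarithmic.

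Keller and M\"unch \cite[Section 6]{KM} proved that a \emph{stochastically complete} graph with $b\in\{0,1\}$, $m\equiv1$ and $\CD(K,\infty)$, $K>0$, is finite. They left open whether stochastic completeness has to be assumed. For bounded degree, finiteness is due to Liu, M\"unch and Peyerimhoff \cite{LMP}.

\subsection{New results}
We use the following Liouville property:
\begin{equation}\tag{LP}
v\in\ell^2,\quad v\ge0,\quad \Delta v\ge v\qquad\Longrightarrow\qquad v=0 .
\end{equation}
It implies that $\Delta$ is essentially self-adjoint on $C_c$. By Lemma~\ref{lem:LP}, \emph{each one} of the following conditions implies (LP):
\begin{enumerate}
\item[(H1)] $\Deg$ is bounded;
\item[(H2)] the graph is complete;
\item[(H3)] $\inf m>0$, or more generally every infinite path of distinct vertices has infinite measure;
\item[(H4)] $b(x,y)\le Cm(x)m(y)$ for all $x,y$.
\end{enumerate}
So our first theorem covers all three known situations, and it shows that either hypothesis of \cite{HL} suffices on its own.

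\begin{theorem}\label{thm:main}
Suppose that $\Delta$ is essentially self-adjoint on $C_c$. For $K\in\R$ and $N\in(0,\infty]$ the following are equivalent.
\begin{enumerate}
\item[(a)] $\CD(K,N)$ holds.
\item[(b)] For all $f\in C_c$ and $t\ge0$,
\[
\Gamma(P_tf)+\frac2N\int_0^te^{-2Ks}P_s\big[(\Delta P_{t-s}f)^2\big]\,ds\le e^{-2Kt}P_t\Gamma(f).
\]
\item[(c)] The same inequality holds for all $f\in\ell^\infty\cup\D$.
\end{enumerate}
If these conditions hold, the graph is stochastically complete.
\end{theorem}

Terms containing $1/N$ are omitted when $N=\infty$. The last assertion comes from a fact that needs no additional hypothesis.

\begin{theorem}\label{thm:GESC}
Every graph that satisfies \eqref{GE} for some $K$ is stochastically complete.
\end{theorem}

The next corollary answers the question of Keller and M\"unch. It also shows that the completeness assumed in \cite{HL} follows from the other assumptions.

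\begin{corollary}\label{cor}
Suppose that $\CD(K,\infty)$ holds.
\begin{enumerate}
\item[(i)] If $K>0$ and $\Delta$ is essentially self-adjoint on $C_c$, then $m(X)<\infty$. In particular, if $K>0$ and $\inf m>0$, then $X$ is finite.
\item[(ii)] If $\inf m>0$, then the graph is complete.
\end{enumerate}
\end{corollary}

Curvature alone is not enough. Together with Theorem~\ref{thm:main}, the following example answers the first question of Hua and M\"unch.

\begin{theorem}\label{thm:example}
There is a weighted graph on $\Z$, in which every vertex has four neighbours, that satisfies $\CD(K,N)$ for some $K>0$ and $N<\infty$ and is stochastically incomplete. On this graph \eqref{GE} fails for every choice of the constant $K$.
\end{theorem}

The answer to their second question depends on the dimension.

\begin{theorem}\label{thm:decay}
Let $\kappa:[0,\infty)\to[1,\infty)$ be nondecreasing with $\kappa(r)=O(r)$ as $r\to\infty$. In \textup{(i)} and \textup{(ii)} assume \textup{(LP)}, and let $\rho:X\to[0,\infty)$ satisfy $\Gamma(\rho)\le1$; for example, $\rho=d(o,\cdot)$ for an intrinsic metric $d$.
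\begin{enumerate}
\item[(i)] If $\CD(-\kappa(\rho),\infty)$ holds and $\int_1^\infty\frac{dr}{r\kappa(r)}=\infty$, the graph is stochastically complete.
\item[(ii)] If $\CD(-A(1+\rho^2),N)$ holds for some $A>0$ and $N<\infty$, the graph is stochastically complete.
\item[(iii)] If $\int_1^\infty\frac{dr}{r\kappa(r)}<\infty$, there is a stochastically incomplete graph satisfying $\CD(-\kappa(\rho),\infty)$. For every $\delta>0$ there is one satisfying $\CD(-4(1+\rho)^{2+\delta},2)$. In these examples $\inf m>0$, and $\rho=d(o,\cdot)$ for an intrinsic metric with finite balls.
\end{enumerate}
\end{theorem}

Thus the integral test in (i) and the exponent $2$ in (ii) are sharp. In particular, the quadratic rate proved in \cite{HM} for half-lines with $m\equiv1$ and $N=\infty$ does not extend to general measures.

\subsection{Method}
We use the semigroup interpolation of Bakry and \'Emery \cite{BE}. For diffusions, essential self-adjointness is known to justify this interpolation \cite[Section 3.2]{BGL}. That argument rests on the chain rule and on a self-improved curvature inequality, and both fail on graphs. Two new tools take their place.

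The first is the estimate \eqref{key}, which bounds $\sum\Gamma(\phi)\Gamma(f)m$ by the graph norm of $f$ whenever $\phi$ and $\Delta\phi$ are bounded. It is in the spirit of the $L^4$ Gagliardo--Nirenberg inequality, and it allows the heat kernel to be used as a test function. The second is Lemma~\ref{lem:cutoff}: \emph{every} graph has cut-off functions whose gradients are small after averaging against the heat kernel. To treat unbounded curvature we add a killing potential that compensates for it.

\section{Preliminaries}

We write $\int F=\sum_xF(x)m(x)$ and $Q(f,g)=\int\Gamma(f,g)$, and $\|\cdot\|$ is the $\ell^2$ norm. The space $\D$ is the closure of $C_c$ for the norm $(\|f\|^2+Q(f,f))^{1/2}$. It is stable under composition with Lipschitz functions that vanish at $0$. By Cauchy--Schwarz,
\begin{equation}\label{CS}
\Gamma(f,g)^2\le\Gamma(f)\Gamma(g),\qquad(\Delta f)^2\le2\Deg\cdot\Gamma(f).
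\end{equation}
In particular $\Gamma:\D\times\D\to\ell^1$ is a bounded bilinear map.

For $V:X\to[0,\infty)$, let $H$ be the Friedrichs extension of $(V-\Delta)|_{C_c}$ and let $T_t=e^{-tH}$. We use these standard facts \cite{KL,KLW}.
\begin{itemize}
\item $H$ acts as $V-\Delta$, the inclusion $D(H)\subset\D$ is continuous, and $C_c\subset D(H^j)$ for all $j$.
\item $T_t$ and $P_t$ have symmetric kernels with respect to $m$, strictly positive for $t>0$. Through these kernels they act on bounded functions and on nonnegative functions. We have $T_tf\le P_tf$ for $f\ge0$, and $P_t1\le1$.
\item For bounded $f$, the function $t\mapsto T_tf(x)$ is $C^1$ on $[0,\infty)$ and $\partial_tT_tf=(\Delta-V)T_tf$.
\item If $\Delta w\ge\lambda w$ for some $\lambda>0$ and some bounded $w\ge0$ with $w\not\equiv0$, the graph is stochastically incomplete.
\end{itemize}

For any function $\phi$ put
\[
\Delta_\phi f(x)=\phi(x)\Delta f(x)+\Gamma(\phi,f)(x)=\sum_yq(x,y)\frac{\phi(x)+\phi(y)}2\nabla_{xy}f .
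\]
Symmetrizing in $x$ and $y$ gives, for arbitrary $\phi,f$ and for $h\in C_c$,
\begin{equation}\label{parts}
\int\phi\,\Gamma(f,h)=-\int h\,\Delta_\phi f,\qquad\int\phi\,\Delta h=\int h\,\Delta\phi .
\end{equation}
Expanding the definition of $\Gamma_2$ gives the familiar formula (cf.\ \cite{LY})
\begin{equation}\label{G2}
\begin{split}
4\Gamma_2(f)(x)={}&\sum_{y,z}q(x,y)q(y,z)\big(f(z)-2f(y)+f(x)\big)^2\\
&-\sum_yq(x,y)\big(\Deg(x)+\Deg(y)\big)(\nabla_{xy}f)^2+2(\Delta f(x))^2 .
\end{split}
\end{equation}

The arguments in the next lemma are standard; the case (H3) is from \cite{KL}.

\begin{lemma}\label{lem:LP}
Each of \textup{(H1)--(H4)} implies \textup{(LP)}. Property \textup{(LP)} implies that $V-\Delta$ is essentially self-adjoint on $C_c$ for every $V\ge0$.
\end{lemma}

\begin{proof}
Let $0\le v\in\ell^2$ with $\Delta v\ge v$.

(H1). Here $\Delta$ is a bounded nonpositive operator on $\ell^2$, so $\|v\|^2\le\int v\Delta v\le0$.

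(H2). For $\eta\in C_c$ we have $\nabla_{xy}v\,\nabla_{xy}(\eta^2v)=(\nabla_{xy}(\eta v))^2-v(x)v(y)(\nabla_{xy}\eta)^2$. Hence
\[
\int\eta^2v^2\le\int\eta^2v\Delta v\le\frac12\sum_{x,y}b(x,y)v(x)v(y)(\nabla_{xy}\eta)^2\le\int v^2\Gamma(\eta).
\]
Take $\eta=\eta_k$ and apply Fatou's lemma.

(H3). A vertex with $v>0$ has a neighbour at which $v$ is strictly larger. So if $v(x_0)>0$, there is an infinite path of distinct vertices on which $v\ge v(x_0)$. This contradicts $v\in\ell^2$.

(H4). For $c>0$, the set $\Omega=\{v>c\}$ has finite measure and $v1_\Omega\in\ell^1$. For $x\in\Omega$ we have $m(x)v(x)\le\sum_{y\in\Omega}b(x,y)\nabla_{xy}v$. Sum over $x\in\Omega$. The double sum converges absolutely by (H4), and so it vanishes by antisymmetry. Thus $\Omega$ is empty.

For the last assertion, it suffices to show that $(1+V-\Delta)C_c$ is dense in $\ell^2$. If $u$ is orthogonal to this space, then $\Delta u=(1+V)u$. Hence $\Delta|u|\ge\operatorname{sgn}(u)\Delta u\ge|u|$, and $u=0$ by (LP).
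\end{proof}

\section{Cut-off functions on an arbitrary graph}

\begin{lemma}\label{lem:cutoff}
On any graph and for any $\lambda>0$, there are constants $C_x$ and functions $\eta_n\in C_c$ with $0\le\eta_n\le1$ and $\eta_n\to1$ pointwise, such that
\[
P_t\Gamma(\eta_n)(x)\le C_xe^{\lambda t}/n\qquad\text{for all }x\in X,\ t\ge0,\ n\ge1 .
\]
\end{lemma}

\begin{proof}
Fix $o\in X$, put $\zeta=1_o/m(o)$, and let $G=(L+\lambda)^{-1}\zeta=\int_0^\infty e^{-\lambda t}P_t\zeta\,dt$. Then $G\in\D$ is bounded and strictly positive, and $P_tG\le e^{\lambda t}G$. Moreover $Q(G,\psi)+\lambda\int G\psi=\psi(o)$ for all $\psi\in\D$.

The functions $\psi_k=kG/(1+kG)$ lie in $\D$ and increase to $1$. We have
\[
\nabla_{xy}\psi_k=\frac{k\,\nabla_{xy}G}{(1+kG(x))(1+kG(y))},\qquad
\frac{k(G(x)+G(y))}{(1+kG(x))(1+kG(y))}\le1 .
\]
Therefore $(G(x)+G(y))(\nabla_{xy}\psi_k)^2\le\nabla_{xy}G\,\nabla_{xy}\psi_k$, and
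\[
\int G\,\Gamma(\psi_k)=\frac14\sum_{x,y}b(x,y)\big(G(x)+G(y)\big)(\nabla_{xy}\psi_k)^2\le\frac12Q(G,\psi_k)\le\frac12 .
\]
So $(\nabla\psi_k)$ is bounded in the $\ell^2$ space on the edges with weights $b(x,y)(G(x)+G(y))$. It tends to $0$ on each edge, hence weakly. By Mazur's lemma there is a finite convex combination $\chi_n$ of the functions $\psi_k$, $k\ge n$, with $\int G\,\Gamma(\chi_n)<1/n$. Note that $\psi_n\le\chi_n\le1$.

Since $\chi_n\in\D$ and $G$ is bounded, there is $h_n\in C_c$ with $\|h_n-\chi_n\|<1/n$ and $\int G\,\Gamma(h_n)<1/n$. Put $\eta_n=(0\vee h_n)\wedge1$. Then $\eta_n\to1$ pointwise and $\int G\,\Gamma(\eta_n)<1/n$.

Finally, $1_x\le G/G(x)$ gives $P_t1_x\le e^{\lambda t}G/G(x)$. By symmetry of the kernel,
\[
P_t\Gamma(\eta_n)(x)=\frac1{m(x)}\int\Gamma(\eta_n)\,P_t1_x\le\frac{e^{\lambda t}}{n\,m(x)G(x)} .\qedhere
\]
\end{proof}

From now on $\eta_n$ denotes these functions, with $\lambda=1$ unless stated otherwise.

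\begin{proof}[Proof of Theorem~\ref{thm:GESC}]
By dominated convergence, $P_t\eta_n\to P_t1$ pointwise. Local finiteness, \eqref{GE} and Lemma~\ref{lem:cutoff} give $\Gamma(P_t1)=\lim_n\Gamma(P_t\eta_n)=0$. Hence $\partial_tP_t1=\Delta P_t1=0$, and $P_t1=1$.
\end{proof}

\section{A gradient estimate with killing}

The case $\sigma=0$ of the following proposition is all that is needed for Theorem~\ref{thm:main}.

\begin{proposition}\label{prop}
Let $\sigma:X\to[0,\infty)$ satisfy $\Gamma(\sigma)\le\varepsilon^2$ for a constant $\varepsilon\ge0$, and put $V=\sigma^2$. Assume that $V-\Delta$ is essentially self-adjoint on $C_c$ and that $\CD(K-V/2,N)$ holds. Then $D(H)\subset D(L)$, and for all $f\in\ell^\infty$ and $t\ge0$,
\begin{equation}\label{master}
\begin{split}
\Gamma(T_tf)+\frac2N\int_0^te^{-2Ks}&P_s\big[(\Delta T_{t-s}f)^2\big]\,ds\\
&\le e^{-2Kt}P_t\Gamma(f)+8\varepsilon^2\|f\|_\infty^2\int_0^te^{-2Ks}\,ds .
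\end{split}
\end{equation}
\end{proposition}

\begin{proof}
Write $\|f\|_H^2=\|f\|^2+\|Hf\|^2$. By assumption, $C_c$ is dense in $D(H)$ for this norm.

\smallskip
\emph{Step 1: the potential.} Define the nonnegative quadratic expression
\[
E(f)(x)=\frac12\sum_yq(x,y)\big(f(x)^2+f(y)^2\big)(\nabla_{xy}\sigma)^2 .
\]
Then $E(f)\le2\varepsilon^2\|f\|_\infty^2$ and $\int E(f)=2\int f^2\Gamma(\sigma)\le2\varepsilon^2\|f\|^2$.

On an edge $xy$, let $M=\max\{\sigma(x),\sigma(y)\}$ and let $z$ be an endpoint at which $\sigma$ is smallest. Then $\nabla(Vf)=M^2\nabla f+f(z)\nabla V$ and $|\nabla V|\le2M|\nabla\sigma|$. Hence
\[
\nabla f\,\nabla(Vf)\ge\tfrac12M^2(\nabla f)^2-2f(z)^2(\nabla\sigma)^2 .
\]
Summing over $y$ gives
\begin{equation}\label{pot}
\Gamma(f,Vf)\ge\tfrac12V\Gamma(f)-2E(f).
\end{equation}
For $f\in C_c$ it follows that
\[
\|Hf\|^2=\|\Delta f\|^2+\|Vf\|^2+2\int\Gamma(f,Vf)\ge\|\Delta f\|^2+\int V\Gamma(f)-8\varepsilon^2\|f\|^2 .
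\]
Since also $\int\Gamma(f)\le\|f\|\,\|\Delta f\|$, we obtain
\begin{equation}\label{apriori}
\|\Delta f\|^2+\int(1+V)\Gamma(f)\le C\|f\|_H^2,\qquad f\in C_c .
\end{equation}
As $L$ is closed, this implies that $D(H)\subset D(L)$, with continuous inclusion.

\smallskip
\emph{Step 2: the key estimate.} Suppose that $\phi$ and $\Delta\phi$ are bounded. We claim that
\begin{equation}\label{key}
\int\Gamma(\phi)\Gamma(f)\le C_\phi\|f\|_H^2,\qquad f\in C_c .
\end{equation}
We may assume $|\phi|\le1$. Put $\psi=1-\phi^2$. Then
\[
0\le\psi\le1,\qquad\tfrac12\Delta\psi=-\Gamma(\phi)-\phi\Delta\phi,\qquad\Gamma(\psi)\le4\Gamma(\phi).
\]
All sums in this step are finite. By \eqref{parts},
\[
\int\psi\,\Gamma_2(f)=-\int\big(\Gamma(\phi)+\phi\Delta\phi\big)\Gamma(f)+\int\psi(\Delta f)^2+\int\Delta f\,\Gamma(\psi,f).
\]
By the curvature condition, the left side is at least $-\int(|K|+V/2)\Gamma(f)$. Also
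\[
|\Delta f\,\Gamma(\psi,f)|\le2|\Delta f|\sqrt{\Gamma(\phi)\Gamma(f)}\le2(\Delta f)^2+\tfrac12\Gamma(\phi)\Gamma(f).
\]
Therefore
\[
\frac12\int\Gamma(\phi)\Gamma(f)\le3\|\Delta f\|^2+\int\big(|K|+V/2+\|\Delta\phi\|_\infty\big)\Gamma(f),
\]
and \eqref{key} follows from \eqref{apriori}. Combining \eqref{CS}, \eqref{apriori} and \eqref{key}, we get
\begin{equation}\label{key2}
\|\Delta_\phi f\|\le C'_\phi\|f\|_H,\qquad f\in C_c .
\end{equation}

\smallskip
\emph{Step 3: a weak Bochner inequality.} Let $\phi\ge0$, with $\phi$ and $\Delta\phi$ bounded, and let $u\in D(H^2)$. We claim that
\begin{equation}\label{weak}
\int\Delta\phi\,\Gamma(u)+2\int\phi\,\Gamma(u,Hu)\ge\int\phi\Big(\frac2N(\Delta u)^2+2K\Gamma(u)-4E(u)\Big).
\end{equation}
For $f\in C_c$, the curvature condition and \eqref{pot} give
\[
\Delta\Gamma(f)+2\Gamma(f,Hf)=2\Gamma_2(f)+2\Gamma(f,Vf)\ge\frac2N(\Delta f)^2+2K\Gamma(f)-4E(f).
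\]
Multiply by $\phi$, sum, and use \eqref{parts}:
\begin{equation}\label{weak2}
\int\Delta\phi\,\Gamma(f)-2\int Hf\,\Delta_\phi f\ge\int\phi\Big(\frac2N(\Delta f)^2+2K\Gamma(f)-4E(f)\Big).
\end{equation}
Choose $f_n\in C_c$ with $\|f_n-u\|_H\to0$. Then $\Gamma(f_n)\to\Gamma(u)$ and $E(f_n)\to E(u)$ in $\ell^1$. By \eqref{apriori} and \eqref{key2}, the sequences $\Delta f_n$ and $\Delta_\phi f_n$ are Cauchy in $\ell^2$. By local finiteness their limits are $\Delta u$ and $\Delta_\phi u$. Thus $\Delta_\phi u\in\ell^2$, and \eqref{weak2} holds with $u$ in place of $f$.

The identity $-\int h\,\Delta_\phi u=\int\phi\,\Gamma(u,h)$ holds for $h\in C_c$, and both sides are continuous in $h\in\D$. Taking $h=Hu\in D(H)\subset\D$ gives \eqref{weak}.

\smallskip
\emph{Step 4: interpolation.} Let $f\in C_c$ and $x\in X$. For $0\le s\le t$ put
\[
\zeta=1_x/m(x),\qquad\phi_s=P_s\zeta,\qquad u_s=T_{t-s}f .
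\]
Then $\int\phi_sF=P_sF(x)$ for $F\ge0$. For every $j$ we have $\partial_s^j\phi_s=\Delta^j\phi_s=P_s\Delta^j\zeta$, which is bounded in modulus by $\|\Delta^j\zeta\|_\infty$. Hence $s\mapsto\phi_s$ is $C^1$ with values in $\ell^\infty$, and $\phi_s$ is admissible in Step 3. Also $u_s\in D(H^2)$, and $s\mapsto u_s$ is $C^1$ with values in $D(H)$, with derivative $Hu_s$.

It follows that $\Lambda(s)=\int\phi_s\Gamma(u_s)$ is $C^1$, and $\Lambda'(s)$ is the left side of \eqref{weak} for $\phi=\phi_s$, $u=u_s$. Since $E(u_s)\le2\varepsilon^2\|f\|_\infty^2$ and $\int\phi_s\le1$,
\[
\Lambda'(s)\ge2K\Lambda(s)+\frac2NP_s\big[(\Delta u_s)^2\big](x)-8\varepsilon^2\|f\|_\infty^2 .
\]
We have $\Lambda(0)=\Gamma(T_tf)(x)$ and $\Lambda(t)=P_t\Gamma(f)(x)$. Multiplying by $e^{-2Ks}$ and integrating proves \eqref{master} for $f\in C_c$.

\smallskip
\emph{Step 5: bounded functions.} Let $f\in\ell^\infty$ and $f_n=f\eta_n$. We have $|\nabla_{xy}f_n|\le|\nabla_{xy}f|+\|f\|_\infty|\nabla_{xy}\eta_n|$. So Minkowski's inequality gives
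\[
\sqrt{P_t\Gamma(f_n)}\le\sqrt{P_t\Gamma(f)}+\|f\|_\infty\sqrt{P_t\Gamma(\eta_n)} .
\]
The last term tends to $0$ pointwise by Lemma~\ref{lem:cutoff}. Moreover $\|f_n\|_\infty\le\|f\|_\infty$, and $T_sf_n\to T_sf$ pointwise for each $s$. Apply \eqref{master} to $f_n$, and use local finiteness and Fatou's lemma on the left side.
\end{proof}

\section{Constant curvature bounds}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
(a)$\Rightarrow$(c). For bounded $f$ this is Proposition~\ref{prop} with $\sigma=0$ and $\varepsilon=0$. For $f\in\D$, choose $f_n\in C_c$ converging to $f$ in $\D$. Then $\Gamma(f_n)\to\Gamma(f)$ in $\ell^1$. Hence $P_t\Gamma(f_n)\to P_t\Gamma(f)$ pointwise, and also $P_sf_n\to P_sf$ pointwise. Fatou's lemma gives the claim.

(c)$\Rightarrow$(b) is trivial.

(b)$\Rightarrow$(a). Fix $x$ and $f\in C_c$. As $t\to0$ we have, at $x$,
\begin{align*}
\Gamma(P_tf)&=\Gamma(f)+2t\,\Gamma(f,\Delta f)+o(t),\\
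e^{-2Kt}P_t\Gamma(f)&=\Gamma(f)+t\big(\Delta\Gamma(f)-2K\Gamma(f)\big)+o(t).
\end{align*}
For $F\ge0$ we have $P_sF(x)\ge P_s1_x(x)F(x)$. So the integral in (b) is at least $t(\Delta f(x))^2+o(t)$. Comparing terms of order $t$ gives the curvature inequality for $f$ at $x$. This inequality involves only finitely many values of $f$, so it holds for all functions.

Stochastic completeness follows from (b) and Theorem~\ref{thm:GESC}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor}]
Both parts adapt arguments from \cite[Section 6]{KM}.

(i) Use Lemma~\ref{lem:cutoff} with $\lambda=K$. By \eqref{CS} and \eqref{GE},
\[
|\partial_tP_t\eta_n(x)|\le\big(2\Deg(x)C_x/n\big)^{1/2}e^{-Kt/2}.
\]
Suppose $m(X)=\infty$. Functions of zero energy are constant, so $\ker L=\{0\}$. By the spectral theorem $P_t\eta_n\to0$ as $t\to\infty$. Integrating over $t\in[0,\infty)$ gives $\eta_n(x)=O(n^{-1/2})$, which contradicts $\eta_n(x)\to1$.

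(ii) By Lemma~\ref{lem:LP}, $C_c$ is a core for $L$ and Theorem~\ref{thm:main} applies. If $\phi$ and $\Delta\phi$ are bounded, then
\[
\int\Delta\phi\cdot u^2-2\int\phi\,u\Delta u=2\int\phi\,\Gamma(u)
\]
for $u\in C_c$, and hence for $u\in D(L)$. Let $f\in C_c$ and $u_s=P_{1-s}f$, and let $\phi_s$ be as in Step 4. By this identity and Theorem~\ref{thm:main}(c),
\[
\frac d{ds}\int\phi_su_s^2=2P_s\Gamma(u_s)(x)\ge2e^{2Ks}\,\Gamma(P_1f)(x).
\]
Integrating over $[0,1]$ gives $\Gamma(P_1f)\le e^{2|K|}\|f\|_\infty^2$.

Put $\xi_n=(0\vee(3P_1\eta_n-1))\wedge1$, so that $\Gamma(\xi_n)\le9e^{2|K|}$. Since $P_1\eta_n\in\ell^2$ and $\inf m>0$, we have $\xi_n\in C_c$. By stochastic completeness $P_1\eta_n\to1$, so on any finite set $\xi_n=1$ for large $n$. Pass to a subsequence such that $\xi_{n+1}=1$ within two steps of the support of $\xi_n$. This sequence is nondecreasing, and at each vertex at most one of the functions $\Gamma(\xi_n)$ is nonzero. Thus the averages $\bar\xi_k=\frac1k\sum_{n=1}^k\xi_n\in C_c$ increase to $1$ and satisfy $\Gamma(\bar\xi_k)\le9e^{2|K|}/k^2$. A tail of this sequence shows that the graph is complete.
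\end{proof}

\section{An explosive graph of positive curvature}

\begin{proof}[Proof of Theorem~\ref{thm:example}]
Let $p_{\pm1}=12$, $p_{\pm2}=1$, and $p_i=0$ for all other $i$; thus $\sum_ip_i=26$. Put $a(x)=2^x+2^{-x}$. For $1\le s<\sqrt2$ define a graph on $\Z$ by
\[
b_s(x,y)=p_{y-x}\,s^{|x|+|y|},\qquad m_s(x)=\frac{s^{2|x|}}{a(x)} .
\]
Its rates are $q_s(x,y)=a(x)\,p_{y-x}\,s^{|y|-|x|}$. We show that every $s>1$ close enough to $1$ gives the required example.

\smallskip
\emph{Step 1: a positive definite form.} For $g=(g_i)_{|i|\le4}$ with $g_0=0$, let
\[
F(g)=\sum_{i,j}2^ip_ip_j(g_{i+j}-2g_i)^2-26\sum_i(1+2^i)p_ig_i^2+2\Big(\sum_ip_ig_i\Big)^2 .
\]
We claim that $F(g)\ge c|g|^2$ for some $c>0$, where $|g|$ is the Euclidean norm. The variables $g_{\pm3},g_{\pm4}$ occur only in
\begin{align*}
&4(g_4-2g_2)^2+48(g_3-2g_2)^2+24(g_3-2g_1)^2\\
&\qquad+\tfrac14(g_{-4}-2g_{-2})^2+3(g_{-3}-2g_{-2})^2+6(g_{-3}-2g_{-1})^2 .
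\end{align*}
This expression is strictly convex in those four variables. Its minimum over them is $64(g_1-g_2)^2+8(g_{-1}-g_{-2})^2$. So it suffices to prove positive definiteness of the reduced form
\begin{align*}
&288(g_2-2g_1)^2+48(g_1-2g_2)^2+64(g_1-g_2)^2+24(g_{-1}-2g_1)^2\\
&+72(g_{-2}-2g_{-1})^2+3(g_{-1}-2g_{-2})^2+8(g_{-1}-g_{-2})^2+6(g_1-2g_{-1})^2\\
&-114g_2^2+216g_1^2-180g_{-1}^2-\tfrac{63}2g_{-2}^2+2(g_2+12g_1+12g_{-1}+g_{-2})^2 .
\end{align*}
Its matrix in the coordinates $(g_2,g_1,g_{-1},g_{-2})$ is the first one below. Its matrix in the basis $(1,0,0,0)$, $(4,2,-4,-10)$, $(0,0,1,2)$, $(0,0,0,1)$ is the second:
\[
\begin{pmatrix}432&-712&24&2\\-712&1870&228&24\\24&228&455&-134\\2&24&-134&125/2\end{pmatrix},
\qquad
\begin{pmatrix}432&188&28&2\\188&274&6&-33\\28&6&169&-9\\2&-33&-9&125/2\end{pmatrix}.
\]
The second matrix is strictly diagonally dominant with positive diagonal, hence positive definite. This proves the claim.

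\smallskip
\emph{Step 2: curvature.} Fix $x$ and $f$, and put $g_i=f(x+i)-f(x)$ and $\check g_i=g_{-i}$. For $s=1$ we have $\Deg=26a$, and $a(x+i)=2^x2^i+2^{-x}2^{-i}$. So \eqref{G2} becomes
\[
4\Gamma_2(f)(x)=a(x)\big(2^xF(g)+2^{-x}F(\check g)\big)\ge c\,a(x)^2|g|^2 .
\]
Below, $C$ denotes constants independent of $x$, $f$ and $s$. If $|y-x|\le2$, then $a(y)\le4a(x)$. Hence, for such $y$ and all $z$,
\[
q_s(y,z)\le Ca(x),\qquad|q_s(y,z)-q_1(y,z)|\le C(s-1)a(x).
\]
The right side of \eqref{G2} is a sum of a bounded number of terms, each a product of two such rates and a fixed quadratic form in $g$. So it differs from its value at $s=1$ by at most $C(s-1)a(x)^2|g|^2$. We can therefore fix $s\in(1,\sqrt2)$ such that
\[
\Gamma_2(f)(x)\ge\frac c8\,a(x)^2|g|^2\qquad\text{for all $x$ and $f$}.
\]
On the other hand, $(\Delta f(x))^2\le Ca(x)^2|g|^2$ and $\Gamma(f)(x)\le Ca(x)|g|^2$. Hence $\CD(Ka,N)$ holds for some $K>0$ and $N<\infty$. Since $a\ge1$, so does $\CD(K,N)$.

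\smallskip
\emph{Step 3: explosion.} Since $s>1$, the sum $R=\sum_{n\ge0}b_s(n,n+1)^{-1}$ is finite. For $f\in C_c$ we have $f(0)=-\sum_{n\ge0}\nabla_{n,n+1}f$, so $f(0)^2\le R\,Q(f,f)$ by Cauchy--Schwarz. This inequality extends to $\D$, and it shows that $1\notin\D$.

Since $s^2<2$, the measure $m_s$ is finite. Thus $1\in\ell^2$, and $P_t1\in\D$ for $t>0$. Hence $P_t1\ne1$. By Theorem~\ref{thm:GESC}, \eqref{GE} fails for every $K$.
\end{proof}

\section{Curvature unbounded below}

In (i) and (ii), Lemma~\ref{lem:LP} supplies the essential self-adjointness required in Proposition~\ref{prop}.

\begin{proof}[Proof of Theorem~\ref{thm:decay}\textup{(i)}]
Choose $A\ge1$ with $\kappa(r)\le Ar$ for $r\ge1$. For $j\ge0$ put
\[
\varepsilon_j=4^{-j},\qquad r_j=2A\cdot16^j,\qquad k_j=\kappa(r_j),\qquad\tau_j=\frac1{2k_j}\le\frac12 .
\]
Since $\int_{r_j}^{r_{j+1}}\frac{dr}{r\kappa(r)}\le\frac{\log16}{k_j}$, we have $\sum_j\tau_j=\infty$. Treating $r\le r_j$ and $r>r_j$ separately, we see that
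\[
\kappa(r)\le k_j+\tfrac12\varepsilon_j^2r^2\qquad\text{for all }r\ge0 .
\]
So Proposition~\ref{prop} applies with $\sigma=\varepsilon_j\rho$, $\varepsilon=\varepsilon_j$ and $K=-k_j$. Call the corresponding semigroup $T^{(j)}$. If $j\ge1$, $0\le f\le1$ and $\Gamma(f)\le\varepsilon_j^2$, then \eqref{master} gives
\begin{equation}\label{step}
\Gamma(T^{(j)}_sf)\le e\,\varepsilon_j^2+4e\,\varepsilon_j^2\le16\varepsilon_j^2=\varepsilon_{j-1}^2,\qquad0\le s\le\tau_j .
\end{equation}

Fix $t>0$ and $i\ge1$. Choose $n\ge i$ and $t_j\in[0,\tau_j]$ with $\sum_{j=i}^nt_j=t$. Define $u(s)$, $0\le s\le t$, as follows. Start from $u(0)=1$, run $T^{(n)}$ for time $t_n$, then $T^{(n-1)}$ for time $t_{n-1}$, and so on, ending with $T^{(i)}$. Then $0\le u\le1$ and $u(t)\le P_t1$.

By induction using \eqref{step}, $\Gamma(u)\le\varepsilon_j^2$ at the start of stage $j$, and $\Gamma(u(s))\le\varepsilon_{i-1}^2$ for all $s$. During stage $j$ we have $\partial_su=\Delta u-\varepsilon_j^2\rho^2u$. Integrating and using \eqref{CS},
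\[
P_t1(x)\ge u(t)(x)\ge1-t\Big(\varepsilon_{i-1}\sqrt{2\Deg(x)}+\varepsilon_i^2\rho(x)^2\Big).
\]
Let $i\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:decay}\textup{(ii)}]
Apply Proposition~\ref{prop} with $\sigma=\sqrt{2A}\,\rho$, $\varepsilon^2=2A$ and $K=-A$. Fix $n$ and $0<\tau\le1$, and put $u_s=T_{\tau-s}\eta_n$. Then $u_s\in D(H)\subset D(L)$, and \eqref{master} gives
\begin{equation}\label{lap}
\frac1\tau\int_0^\tau P_s\big[(\Delta u_s)^2\big]\,ds\le\frac{Ne^{2A}}2\Big(\frac{P_\tau\Gamma(\eta_n)}\tau+16A\Big).
\end{equation}
Since $P_su_s\le1$ and $u_s\in D(L)$, for every $t>0$ we have
\[
P_t1\ge P_{t+s}u_s=P_su_s+\int_0^tP_{\theta+s}\Delta u_s\,d\theta .
\]
Average over $s\in[0,\tau]$. Then use Cauchy--Schwarz, together with the inequality obtained by applying $P_\theta$ to \eqref{lap}. This gives
\[
P_t1\ge\frac1\tau\int_0^\tau P_sT_{\tau-s}\eta_n\,ds-\int_0^t\Big[\frac{Ne^{2A}}2\Big(\frac{P_{\theta+\tau}\Gamma(\eta_n)}\tau+16A\Big)\Big]^{1/2}d\theta .
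\]
Let $n\to\infty$. By Lemma~\ref{lem:cutoff}, with $B=e^A\sqrt{8NA}$,
\[
P_t1\ge\frac1\tau\int_0^\tau P_sT_{\tau-s}1\,ds-Bt .
\]
At a vertex $x$ the integrand is at least $P_s1_x(x)\,T_{\tau-s}1(x)$. This tends to $1$ as $\tau\to0$, uniformly in $s\in[0,\tau]$. Hence $P_t1\ge1-Bt$ on $X$, for all $t>0$.

The functions $w_h=(1-P_h1)/h$ therefore take values in $[0,B]$. As $h\downarrow0$ they converge pointwise to $-\Delta1=0$. By dominated convergence, $\partial_tP_t1=-\lim_{h\downarrow0}P_tw_h=0$. Thus $P_t1=1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:decay}\textup{(iii)}]
Let $0<\beta<1/2$, and let $0=c_0<c_1<c_2<\cdots$ satisfy
\begin{equation}\label{cn}
3c_n\le n^{2-2\beta},\qquad\sum_{n\ge1}1/c_n<\infty .
\end{equation}
On the path $X=\{1,2,\dots\}$ put $b(n,n+1)=2^{n+1}$ and $m(n)=2^n/c_n$. Then $\inf m>0$. The rates $q_n^\pm=q(n,n\pm1)$ are $q_n^+=2c_n$ and $q_n^-=c_n$, except that $q_1^-=0$.

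The metric $d(n,n')=|n^\beta-(n')^\beta|$ has finite balls. It is intrinsic by \eqref{cn}, because $d(n,n\pm1)\le n^{\beta-1}$. Put $\rho(n)=d(1,n)=n^\beta-1$.

Define $\alpha_n$ by $\alpha_0=0$ and $2\alpha_n-\alpha_{n-1}=1/c_n$. Then $\alpha_n>0$ for $n\ge1$, and $\sum\alpha_n\le\sum1/c_n$. So $w(n)=\sum_{j<n}\alpha_j$ is bounded and nonnegative, and $\Delta w=1\ge w/\|w\|_\infty$. Hence the graph is stochastically incomplete. It remains to choose $\beta$ and $(c_n)$.

\smallskip
\emph{The case $N=\infty$.} Put $\gamma_n=c_n-c_{n-1}$, $u=f(n+1)-f(n)$ and $v=f(n)-f(n-1)$, with $v=0$ if $n=1$. Dropping the terms with $z=n\pm2$ in \eqref{G2} gives
\begin{align*}
4\Gamma_2(f)(n)\ge{}&q_n^+\big(3q_{n+1}^--q_{n+1}^++q_n^+-q_n^-\big)u^2\\
&+q_n^-\big(3q_{n-1}^+-q_{n-1}^--q_n^++q_n^-\big)v^2-4q_n^+q_n^-uv .
\end{align*}
For $n=1$ only the first term is present, and it is nonnegative. For $n\ge2$ the first bracket is $c_{n+1}+c_n\ge2c_n$, and the second is at least $5c_{n-1}-c_n=4c_n-5\gamma_n$. Hence
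\[
4\Gamma_2(f)(n)\ge4c_n^2(u-v)^2-5\gamma_nc_nv^2\ge-10\gamma_n\Gamma(f)(n).
\]
Take $\beta=1/4$ and $\gamma_n=\frac13\min\{\sqrt n,\kappa(n^{1/4}-1)\}$. Then $\CD(-\kappa(\rho),\infty)$ holds, and $3c_n\le n^{3/2}$. The convergence of $\int_1^\infty\frac{dr}{r\kappa(r)}$ gives $\sum1/(n\gamma_n)<\infty$. Since $\gamma_n$ is nondecreasing, $c_n\ge\frac n2\gamma_{\lceil n/2\rceil}$. So $\sum1/c_n<\infty$, and \eqref{cn} holds.

\smallskip
\emph{The case $N=2$.} Take $\beta=2/(4+\delta)$ and $c_n=n^{2-2\beta}/3$, so that \eqref{cn} holds. At $n$ and at its neighbours, $\Deg\le3c_{n+1}$. Dropping the first sum in \eqref{G2} gives
\[
\Gamma_2(f)(n)\ge\tfrac12(\Delta f(n))^2-3c_{n+1}\Gamma(f)(n).
\]
Finally, $3c_{n+1}\le4n^{2-2\beta}=4(1+\rho(n))^{2+\delta}$.
\end{proof}

\end{document}
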